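\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand\al{\alpha}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\cx{{\mathbb C}}
\newcommand\re{{\mathbb R}}
\newcommand\hh{{\mathfrak h}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sech}{sech}
\newcommand\U{\mathrm{U}}
\newcommand\PU{\mathrm{PU}}
\newcommand\GL{\mathrm{GL}}
\newcommand\LP{\mathrm{LP}}
\newcommand\defn[1]{\textsl{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Unitary designs beyond the absolute bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roy and Scott bounded the size of a unitary $t$-design in $\U(d)$ from below by the dimension of a space of polynomials of degree $t$. We improve their bound by a factor $(1+d^2/t)^{ct^2/(d^2+t)}$ for every $d\geq2$ and $t\geq Cd$, where $c$ and $C$ are absolute constants. In large dimensions the improvement starts at $t=(\sqrt2+o(1))d$. In particular, there are no tight designs in these ranges. When also $t\geq d^2$, the smallest weighted design exceeds the Roy--Scott bound by a factor $e^{\Theta(d^2)}$, and the exponent is of the right order. For $t\to\infty$ we relate the problem to packings of trace-norm balls and obtain the factor $(1.2427\ldots-o(1))^{d^2}$.
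\end{abstract}

\section{Introduction}
\label{sec:intro}

Unitary designs are finite substitutes for Haar measure. They came to prominence in quantum information theory \cite{Dankert,Gross,Scott}, and a basic question is how small they can be.

Let $X\subseteq\U(d)$ be finite, with positive weights $\omega(U)$ that sum to $1$. The pair $(X,\omega)$ is a \defn{weighted $t$-design} if
\[
\sum_{U\in X}\omega(U)\,U^{\otimes t}\otimes(U^*)^{\otimes t}=\int_{\U(d)}U^{\otimes t}\otimes(U^*)^{\otimes t}\,dU,
\]
and $X$ is a \defn{$t$-design} if this holds with equal weights. Write $N(d,t)$ for the least size of a weighted $t$-design. Any lower bound on $N(d,t)$ applies to unweighted designs too.

Let $\Hom(r,s)$ be the space of functions on $\U(d)$ given by polynomials of bidegree $(r,s)$ in the entries of $U$ and $U^*$. Call its dimension $D(d,r,s)$, and put
\[
R(d,t):=D(d,\lceil t/2\rceil,\lfloor t/2\rfloor).
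\]
Roy and Scott \cite{RS} proved that
\begin{equation}
R(d,t)\leq N(d,t)\leq D(d,t,t).
\label{eqn:RS}
\end{equation}
The first inequality is their \defn{absolute bound}, and a design that attains it is \defn{tight}. The case $t=2$ is due to Gross, Audenaert and Eisert \cite{Gross}. For $d=2$ the problem concerns designs in $\re P^3$, and more is known: there are no tight designs with $t>1$ \cite{Scott}, and Yudin's bound for spherical designs \cite{Yudin} applies. For $d\geq3$ we know of no earlier improvement of the absolute bound. (The recent bounds of Brakerski and Yuen \cite{BY} address approximate designs.) Our main result is the following.

\begin{theorem}
\label{thm:main}
There are absolute constants $c,C>0$ such that
\begin{equation}
N(d,t)\geq\Bigl(1+\frac{d^2}{t}\Bigr)^{ct^2/(d^2+t)}R(d,t)
\label{eqn:main}
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $t\geq(\sqrt2+\eps)d$, where $\eps>0$ is arbitrary and $d\geq d_0(\eps)$;
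\item[(b)] $t\geq Cd$ and $d\geq2$.
\end{enumerate}
Moreover, if $t/d\to\infty$ and $t/d^2\to0$, then
\begin{equation}
\log\frac{N(d,t)}{R(d,t)}\geq\Bigl(\frac12-o(1)\Bigr)\frac{t^2}{d^2}\log\frac{d^2}{t}.
\label{eqn:middle}
\end{equation}
\end{theorem}

Thus the gain is a power of $d$ when $t=2d$, it is superpolynomial once $t/d\to\infty$, and it is exponential in $d^2$ when $t\geq d^2$. In this last range it cannot be improved except in the constant.

\begin{corollary}
\label{cor:main}
No tight $t$-design in $\U(d)$, weighted or not, exists in cases (a) and (b). If $d\geq2$ and $t\geq\max\{Cd,d^2\}$, then
\[
e^{cd^2/4}\leq\frac{N(d,t)}{R(d,t)}\leq(d+1)\,3^{d^2}.
\]
\end{corollary}

A different argument gives a good constant when $t$ tends to infinity first.

\begin{theorem}
\label{thm:limit}
For every $d\geq2$ we have $\liminf_{t\to\infty}N(d,t)/R(d,t)>1$. As $d\to\infty$,
\[
\liminf_{t\to\infty}\frac{N(d,t)}{R(d,t)}\geq\bigl(\sqrt{8/\pi}\;e^{-1/4}-o(1)\bigr)^{d^2}=(1.2427\ldots-o(1))^{d^2}.
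\]
\end{theorem}

We claim no improvement for $t\leq\sqrt2\,d$. In particular, the conjectured bound $d^4-d^2$ for $2$-designs \cite{Gross} is not addressed. We do not compute the constant $C$.

The framework is the linear programming method of Delsarte, Goethals and Seidel \cite{DGS}, which Roy and Scott adapted to $\U(d)$. On the sphere, good auxiliary functions come from applying a shifted Laplacian to a positive definite function. This idea goes back to Yudin \cite{Yudin}. Salmon \cite{Salmon} has recently formulated it on any compact homogeneous space and used it to determine the exponent of the linear program for spherical designs. His result is the closest analogue of Theorem~\ref{thm:main}. On $\U(d)$, however, the Laplace eigenvalue of a representation depends on its shape and not only on its degree. We therefore differentiate with respect to $U$ and $\overline U$ separately. The operator that results measures the loss of degree in a tensor product, and it yields an inequality similar in form to the Elias--Bassalygo bound for codes \cite{Bassalygo}.

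The paper is arranged as follows. Section~\ref{sec:reps} collects facts about representations of $\U(d)$. Section~\ref{sec:abs} proves a new absolute bound, valid for all $d$ and $t$. Section~\ref{sec:dims} compares it with $R(d,t)$ and proves Theorem~\ref{thm:main} for large $d$. Section~\ref{sec:large} treats fixed $d$, proves Theorem~\ref{thm:limit}, and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Unitary representations}
\label{sec:reps}

We use \cite{Bump} as a general reference. The irreducible representations $(\rho_\mu,V_\mu)$ of $\U(d)$ are labelled by their highest weights, the integer sequences $\mu_1\geq\dots\geq\mu_d$. The character of $V_\mu$ is $\chi_\mu$, and its dimension is given by Weyl's formula
\begin{equation}
d_\mu=\prod_{i<j}\frac{\mu_i-\mu_j+j-i}{j-i}.
\label{eqn:weyl}
\end{equation}
Note that $d_\mu$ does not decrease if we raise $\mu_1$ or lower $\mu_d$.

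Put $|\mu|=\sum_i\mu_i$. Let $\mu_+$ be the partition formed by the positive entries of $\mu$, and $\mu_-$ the partition formed by the absolute values of the negative entries. Partitions are padded with zeros when they are used as highest weights. Passing to the dual representation exchanges $\mu_+$ and $\mu_-$. For $r,s\geq0$, define
\[
\Gamma(r,s):=\{\mu:\ |\mu|=r-s,\ |\mu_+|\leq r\}.
\]
Given $|\mu|=r-s$, the second condition is equivalent to $|\mu_-|\leq s$. By \cite[Section 2]{RS}, the space $\Hom(r,s)$ is spanned by the matrix coefficients of the $V_\mu$ with $\mu\in\Gamma(r,s)$. Hence
\[
D(d,r,s)=\sum_{\mu\in\Gamma(r,s)}d_\mu^2,
\]
and $(X,\omega)$ is a weighted $t$-design exactly when $\sum_U\omega(U)\rho_\mu(U)=0$ for all nonzero $\mu\in\Gamma(t,t)$.

If $V_\mu$ occurs in $V_\nu\otimes V_{\nu'}$, then $\mu-\nu$ is a weight of $V_{\nu'}$. Every weight of $V_{\nu'}$ is a convex combination of permutations of $\nu'$, so
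\begin{equation}
|\mu_+|\leq|\nu_+|+|\nu'_+|.
\label{eqn:subadd}
\end{equation}

The matrix units $E_{ij}$ act on any representation through the complexified Lie algebra. The box in row $i$ and column $j$ of a partition has \defn{content} $\ct(\square)=j-i$. The Casimir operator $\sum_{i,j}E_{ij}E_{ji}$ acts on $V_\mu$ as the scalar
\begin{equation}
\kappa(\mu)=\sum_i\mu_i(\mu_i+d+1-2i)=\sum_{\square\in\mu_+}(d+2\ct(\square))+\sum_{\square\in\mu_-}(d+2\ct(\square)).
\label{eqn:casimir}
\end{equation}
On a tensor product of two representations, define
\[
\Omega:=-\sum_{i,j}E_{ij}\otimes E_{ji}.
\]
This operator is Hermitian and commutes with $\U(d)$.

\begin{lemma}
\label{lem:omega}
Let $\al$ and $\al'$ be partitions with at most $d$ rows and at most $w$ columns, and let $V_\nu$ be a constituent of $V_\al\otimes V_{\al'}^*$. Then $|\nu_+|\leq|\al|$, and $\Omega$ acts on $V_\nu$ as a scalar that is at most
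\[
(d+2w-2)(|\al|-|\nu_+|).
\]
\end{lemma}

\begin{proof}
The vector $\nu-\al$ is a weight of $V_{\al'}^*$, so its entries are nonpositive and $\nu_+\subseteq\al$. Dually, $\nu_-\subseteq\al'$. Since $|\nu|=|\al|-|\al'|$, the skew shapes $\al/\nu_+$ and $\al'/\nu_-$ both have $|\al|-|\nu_+|$ boxes. The scalar in question is $\frac12(\kappa(\al)+\kappa(\al')-\kappa(\nu))$. By \eqref{eqn:casimir}, this is half the sum of $d+2\ct(\square)$ over the two skew shapes, and each content is at most $w-1$.
\end{proof}

\section{An absolute bound}
\label{sec:abs}

We start with the linear programming inequality of \cite{DGS} and \cite[Section 5]{RS}, in a form that allows an error term.

\begin{lemma}
\label{lem:LP}
Let $F=\sum_{|\mu|=0}c_\mu\chi_\mu$ be a smooth nonnegative function on $\U(d)$, with every $c_\mu$ real. Then
\[
\frac{F(I)}{N(d,t)}\leq c_0+\sum_{|\mu_+|>t}d_\mu\max\{c_\mu,0\}.
\]
\end{lemma}

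\begin{proof}
Let $(X,\omega)$ be a weighted $t$-design, and let $y_\mu$ be the squared Hilbert--Schmidt norm of $\sum_U\omega(U)\rho_\mu(U)$. Then $y_0=1$ and $0\leq y_\mu\leq d_\mu$, while $y_\mu=0$ for nonzero $\mu\in\Gamma(t,t)$. The claim follows from
\[
\frac{F(I)}{|X|}\leq F(I)\sum_{U\in X}\omega(U)^2\leq\sum_{U,U'\in X}\omega(U)\omega(U')F(U^*U')=\sum_\mu c_\mu y_\mu.\qedhere
\]
\end{proof}

For an integer $w\geq1$, let $\Gamma_w(r,s)$ consist of those $\la\in\Gamma(r,s)$ whose entries lie in $[-w,w]$, and put
\[
D_w(d,r,s):=\sum_{\la\in\Gamma_w(r,s)}d_\la^2.
\]
This equals $D(d,r,s)$ when $w\geq\max\{r,s\}$. The argument of Roy and Scott uses $\Hom(r,s)$ with $r+s\leq t$. The next theorem allows $r+s$ to exceed $t$.

\begin{theorem}
\label{thm:abs}
Let $r,s\geq0$ and $w\geq1$ be integers, let $k=r+s$, and let $b\geq\max\{k,\ d(d+2w-2)\}$. Then
\[
N(d,t)\geq\frac{r^2+s^2-(k-t-1)b}{(t+1)b}\;D_w(d,r,s).
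\]
\end{theorem}

\begin{proof}
Write $\eta=r^2+s^2-(k-t-1)b$ and $D_w=D_w(d,r,s)$. We may assume that both are positive. Let $\rho$ be the representation on the orthogonal sum
\[
H:=\bigoplus_{\la\in\Gamma_w(r,s)}V_{\la_+}\otimes V_{\la_-}^*.
\]
The summand indexed by $\la$ contains a copy of $V_\la$, generated by the product of the highest weight vectors. Let $\Pi_\la$ be the orthogonal projection onto this copy, and set $\Pi=\sum_\la d_\la\Pi_\la$. Then $\Pi$ is positive semidefinite and commutes with $\rho$. For an operator $T$ on $H$, define the function
\[
p_T(U):=\tr(\Pi T\rho(U)).
\]
In particular, $p:=p_I$ equals $\sum_\la d_\la\chi_\la$, so $p(I)=\int|p|^2\,dU=D_w$.

Let $P_{ij}$ and $Q_{ij}$ be the actions of $E_{ij}$ on the first and second tensor factor of each summand of $H$. The operators $P=\sum_iP_{ii}$ and $Q=\sum_iQ_{ii}$ act on the summand indexed by $\la$ as $|\la_+|$ and $-|\la_-|$. Our auxiliary function is
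\[
F:=\eta|p|^2+\Bigl(d\sum_{i,j}|p_{P_{ij}}|^2-|p_P|^2\Bigr)+\Bigl(d\sum_{i,j}|p_{Q_{ij}}|^2-|p_Q|^2\Bigr).
\]
Both brackets are nonnegative by the Cauchy--Schwarz inequality. Hence $F\geq0$ and $F(I)\geq\eta D_w^2$.

To expand $F$ in characters, we pass to $H\otimes\overline H$, where
\[
F(U)=\tr\bigl((\Pi\otimes\overline\Pi)\,L\,(\rho\otimes\overline\rho)(U)\bigr)
\]
with
\[
L:=\eta I+d\sum_{i,j}\bigl(P_{ij}\otimes\overline{P_{ij}}+Q_{ij}\otimes\overline{Q_{ij}}\bigr)-P\otimes\overline P-Q\otimes\overline Q.
\]
The conjugate of a unitary representation is its dual, and the conjugate of the operator $E_{ij}$ is the action of $-E_{ji}$ on the dual. So on the block of $H\otimes\overline H$ indexed by $(\la,\la')$, which we regroup as
\[
\bigl(V_{\la_+}\otimes V_{\la'_+}^*\bigr)\otimes\bigl(V_{\la'_-}\otimes V_{\la_-}^*\bigr),
\]
we have
\[
L=d\,(\Omega\otimes I+I\otimes\Omega)+\bigl(\eta-|\la_+||\la'_+|-|\la_-||\la'_-|\bigr)I.
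\]
Thus $L$ is Hermitian and commutes with $\U(d)$. Scalar matrices act trivially on each block, so only weights with $|\mu|=0$ occur.

There are integers $\ell,\ell'\geq0$ with
\[
|\la_+|=r-\ell,\quad|\la_-|=s-\ell,\quad|\la'_+|=r-\ell',\quad|\la'_-|=s-\ell'.
\]
Decompose the two bracketed factors orthogonally into irreducibles $V_\nu$ and $V_{\nu'}$. Then $L$ is a scalar on each $V_\nu\otimes V_{\nu'}$. Suppose that this product contains $V_\mu$. By Lemma~\ref{lem:omega} and \eqref{eqn:subadd}, the scalar is at most
\begin{align*}
&b\,(r-\ell-|\nu_+|)+b\,(s-\ell'-|\nu'_+|)+\eta-(r-\ell)(r-\ell')-(s-\ell)(s-\ell')\\
&\qquad\leq b\,(k-|\mu_+|)-(b-k)(\ell+\ell')+\eta-r^2-s^2\\
&\qquad\leq b\,(t+1-|\mu_+|).
\end{align*}
Therefore, if $\Theta_\mu$ is the projection onto the $\mu$-isotypic part of $H\otimes\overline H$, then
\[
L\Theta_\mu\leq b\,(t+1-|\mu_+|)\,\Theta_\mu
\]
as Hermitian operators.

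The coefficients of $\chi_\mu$ in $F$ and in $|p|^2$ are, respectively,
\[
c_\mu=\frac{\tr((\Pi\otimes\overline\Pi)L\Theta_\mu)}{d_\mu}\qquad\text{and}\qquad c'_\mu=\frac{\tr((\Pi\otimes\overline\Pi)\Theta_\mu)}{d_\mu}.
\]
As $\Pi\otimes\overline\Pi$ is positive semidefinite, $c'_\mu\geq0$ and $c_\mu\leq b(t+1-|\mu_+|)c'_\mu$. It follows that $c_\mu\leq0$ whenever $|\mu_+|>t$, and that $c_0\leq b(t+1)D_w$. Now apply Lemma~\ref{lem:LP}.
\end{proof}

For example, suppose that $r=s$ and that $w$ is small compared with $d$. Then $b\approx d^2$, and the bound is positive as long as $k-t-1$ is less than about $k^2/(2d^2)$. This is the source of the threshold $\sqrt2\,d$. It remains to show that each extra degree enlarges the dimension substantially, and that the restriction to $[-w,w]$ costs little.

\section{Dimension estimates}
\label{sec:dims}

Since Theorem~\ref{thm:abs} lets us choose $r$ and $s$, we work with
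\[
M(k):=\max_{r+s=k}D(d,r,s).
\]
Clearly $M(t)\geq R(d,t)$.

\begin{lemma}
\label{lem:growth}
For every $k\geq0$ we have $(k+2)M(k+1)\geq(k+d^2/2)M(k)$.
\end{lemma}

\begin{proof}
For a partition $\al$ with at most $a$ rows, let $d^{(a)}_\al$ be the dimension of the corresponding representation of $\U(a)$, and let $f^\al$ be the number of standard tableaux of shape $\al$. We use three standard identities, familiar from the transition measures of Young diagrams \cite{Kerov}:
\begin{gather}
\sum_\square f^{\al-\square}=f^\al\quad(\al\neq\emptyset),\qquad d^{(a)}_\al=\frac{f^\al}{|\al|!}\prod_{\square\in\al}(a+\ct(\square)),\label{eqn:hook}\\
\sum_\square(a+\ct(\square))\,d^{(a)}_{\al+\square}=(a^2+|\al|)\,d^{(a)}_\al.\label{eqn:sumrule}
\end{gather}
The first sum is over removable boxes, and the last is over addable boxes in the first $a$ rows. The identities in \eqref{eqn:hook} are the branching rule and the hook-content formula. For \eqref{eqn:sumrule}, take the trace of $aI-\Omega$ on the $\U(a)$-module $V_\al\otimes\cx^a$. By \eqref{eqn:casimir}, this operator acts on $V_{\al+\square}$ as $a+\ct(\square)$.

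Fix $r$ and $s$ with $r+s=k$ and $D(d,r,s)=M(k)$. For $\ga\in\Gamma(r,s)$ and $\la\in\Gamma(r+1,s)$, write $\ga\nearrow\la$ if $\la_-=\ga_-$ and $\la_+=\ga_++\square$ for some box. In that case put
\[
W(\ga,\la):=|\la_+|\,\frac{f^{\ga_+}}{f^{\la_+}}\,d_\la^2.
\]
For fixed $\la$, the branching rule gives $\sum_\ga W(\ga,\la)=|\la_+|d_\la^2$.

Now fix $\ga$, and let $a=a(\ga)$ be the number of its nonnegative entries. The weights $\la$ with $\ga\nearrow\la$ arise by adding a box to $\ga_+$ in one of the first $a$ rows. In \eqref{eqn:weyl}, this does not decrease the factors with $i\leq a<j$, and it does not change those with $a<i<j$. Hence $d_\la/d_\ga\geq d^{(a)}_{\la_+}/d^{(a)}_{\ga_+}$, and \eqref{eqn:hook} gives
\[
W(\ga,\la)=(a+\ct(\square))\,\frac{d^{(a)}_{\ga_+}}{d^{(a)}_{\la_+}}\,d_\la^2\geq(a+\ct(\square))\,\frac{d^{(a)}_{\la_+}}{d^{(a)}_{\ga_+}}\,d_\ga^2.
\]
By \eqref{eqn:sumrule}, $\sum_\la W(\ga,\la)\geq(a^2+|\ga_+|)d_\ga^2$. (This is trivial if $a=0$.) Summing $W$ in both orders, we get
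\[
\sum_{\la\in\Gamma(r+1,s)}|\la_+|\,d_\la^2\geq\sum_{\ga\in\Gamma(r,s)}(a(\ga)^2+|\ga_+|)\,d_\ga^2.
\]
Raising the first entry by one maps $\Gamma(r,s)$ injectively into $\Gamma(r+1,s)$, and shows that
\[
\sum_{\la\in\Gamma(r+1,s)}(r+1-|\la_+|)\,d_\la^2\geq\sum_{\ga\in\Gamma(r,s)}(r-|\ga_+|)\,d_\ga^2.
\]
Adding the two inequalities gives $(r+1)D(d,r+1,s)\geq\sum_\ga(r+a(\ga)^2)d_\ga^2$. Dually, $(s+1)D(d,r,s+1)\geq\sum_\ga(s+a'(\ga)^2)d_\ga^2$, where $a'(\ga)$ counts the nonpositive entries. Since $a+a'\geq d$, we have $a^2+a'^2\geq d^2/2$, and the lemma follows on adding once more.
\end{proof}

To control weights with a large first entry, we compare $\U(d)$ with $\U(d-1)$.

\begin{lemma}
\label{lem:drop}
For $d\geq3$ and $r,s\geq0$,
\[
D(d,r,s)\geq\sum_{j=0}^r\binom{j+2d-2}{2d-2}D(d-1,r-j,s).
\]
\end{lemma}

\begin{proof}
The group $\U(d)$ is Zariski dense in $\GL(d,\cx)$. So we may view $\Hom(r,s)$ as the space of functions on $\GL(d,\cx)$ given by polynomials of bidegree $(r,s)$ in $Z$ and $Z^{-1}$. Write
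\[
Z=\begin{pmatrix}Y&x\\y&z\end{pmatrix},
\]
where $Y$ has order $d-1$, and let $Y'$ be the corresponding block of $Z^{-1}$. For each $j$, choose polynomials $f$ of bidegree $(r-j,s)$ such that the functions $f(Y,Y^{-1})$ form a basis of $\Hom(r-j,s)$ for $\U(d-1)$. Multiply each $f(Y,Y')$ by each monomial $g$ of degree $j$ in the $2d-1$ entries of $x$, $y$ and $z$. The products lie in $\Hom(r,s)$, and their number is the right side of the inequality.

Suppose that they satisfy a nontrivial linear relation. Replace $(x,y)$ by $(\eps x,\eps y)$, so that $Y'=(Y-\eps^2xy/z)^{-1}$ tends to $Y^{-1}$ as $\eps\to0$. The terms of lowest order in $\eps$ give a nontrivial relation among the functions $f(Y,Y^{-1})g(x,y,z)$. This is impossible, since $Y$, $x$, $y$ and $z$ vary independently and $g$ determines $j$.
\end{proof}

For $d\geq4$ and $t\geq1$, set
\begin{equation}
\sigma:=1+\frac{d^2}{8t},\qquad b:=d^2\Bigl(1+\frac{128}{\log\sigma}\Bigr)+2d,
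\label{eqn:params}
\end{equation}
and let $w$ be the least even integer with $w\geq64d/\log\sigma$. From $1-1/\sigma\leq\log\sigma\leq\sigma-1$ we obtain
\begin{equation}
\begin{gathered}
w\geq512t/d,\qquad(1+d/w)^{64}\leq\sigma,\qquad d(d+2w-2)\leq b,\\
1024t\leq b\leq130d^2+1024t\leq1040\,t\sigma.
\end{gathered}
\label{eqn:ineqs}
\end{equation}
Also $d^2/2-2\geq3d^2/8$, and $k+2\leq3t$ when $k<2t$. So Lemma~\ref{lem:growth} implies
\begin{equation}
M(k+1)\geq\sigma M(k)\qquad(0\leq k<2t).
\label{eqn:growth}
\end{equation}

\begin{lemma}
\label{lem:tail}
With these parameters, let $k\leq2t$, and choose $r+s=k$ with $D(d,r,s)=M(k)$. Then $D_w(d,r,s)\geq M(k)/2$.
\end{lemma}

\begin{proof}
By duality, it is enough to show that the weights $\la\in\Gamma(r,s)$ with $\la_1\geq w$ contribute at most $M(k)/4$ to $\sum d_\la^2$. Let $\la_1=u\geq w$, and put $q=d-1$ and $A=(1+q/u)^u$. Deleting the first entry of $\la$ leaves a weight $\la'$ in the set $\Gamma(r-u,s)$ for $\U(d-1)$. By \eqref{eqn:weyl},
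\[
\frac{d_\la}{d_{\la'}}=\prod_{j=1}^q\frac{u-\la_{j+1}+j}{j}\leq\binom{u+q}{q}\prod_{j=1}^q\Bigl(1+\frac{n_j}{u+j}\Bigr),
\]
where $n_j=\max\{-\la_{j+1},0\}$. The $n_j$ are nondecreasing, and their sum is at most $s\leq2t\leq uq$. Chebyshev's sum inequality therefore gives
\[
\sum_{j=1}^q\frac{n_j}{u+j}\leq u\sum_{j=1}^q\frac1{u+j}\leq u\log(1+q/u),
\]
so the last product is at most $A$. Since $\binom{u+q}{q}\leq A(1+u/q)^q$, we have
\[
d_\la^2\leq A^4(1+u/q)^{2q}\,d_{\la'}^2.
\]
For an integer $j\geq u/2$ we have $\binom{j+2q}{2q}\geq(1+u/(4q))^{2q}$. Furthermore,
\[
\Bigl(\frac{1+u/q}{1+u/(4q)}\Bigr)^{2q}\leq\min\{4^{2q},e^{2u}\}\leq16^{\min\{q,u\}}\leq A^4.
\]
Hence, for every integer $j\geq u/2$,
\begin{equation}
\sum_{\la_1=u}d_\la^2\leq(1+d/w)^{8u}\binom{j+2d-2}{2d-2}D(d-1,r-u,s).
\label{eqn:slice}
\end{equation}

Let $v=2^iw\leq r$. We sum \eqref{eqn:slice} over $v\leq u<2v$ with $u\leq r$, taking $j=u-v/2$. By Lemma~\ref{lem:drop}, \eqref{eqn:growth} and \eqref{eqn:ineqs},
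\begin{align*}
\sum_{v\leq\la_1<2v}d_\la^2&\leq(1+d/w)^{16v}D(d,r-v/2,s)\\
&\leq(1+d/w)^{16v}\sigma^{-v/2}M(k)\leq(1+d/w)^{-16v}M(k).
\end{align*}
As $(1+d/w)^w\geq2$, this is at most $2^{-16\cdot2^i}M(k)$. The sum over $i\geq0$ is less than $M(k)/4$.
\end{proof}

We can now state an explicit form of the main theorem.

\begin{theorem}
\label{thm:explicit}
Let $d\geq4$, $t\geq1$ and $0<\delta<1$, and let $\sigma$ and $b$ be as in \eqref{eqn:params}. Then
\[
N(d,t)\geq\frac{\delta}{4160}\,\sigma^m\,R(d,t),\qquad\text{where}\quad m=\Bigl\lfloor\frac{(1-\delta)t^2}{2b}\Bigr\rfloor.
\]
\end{theorem}

\begin{proof}
Put $k=t+1+m$. Since $b\geq1024t$, we have $m\leq t-1$, and so $k\leq2t\leq b$. Choose $r$ and $s$ as in Lemma~\ref{lem:tail}. Then
\[
r^2+s^2-mb\geq\frac{(t+1)^2}{2}-\frac{(1-\delta)t^2}{2}\geq\frac{\delta(t+1)^2}{2}.
\]
Theorem~\ref{thm:abs}, Lemma~\ref{lem:tail} and \eqref{eqn:growth} give
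\[
N(d,t)\geq\frac{\delta(t+1)}{4b}\,M(k)\geq\frac{\delta\,t\sigma}{4b}\,\sigma^mM(t).
\]
Finally, $b\leq1040\,t\sigma$ and $M(t)\geq R(d,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and of \eqref{eqn:middle}]
If $t/d^2\to0$, then $\log\sigma\sim\log(d^2/t)\to\infty$ and $b\sim d^2$. If also $t/d\to\infty$, then $m\sim(1-\delta)t^2/(2d^2)$ for each fixed $\delta$. This proves \eqref{eqn:middle}.

For (a), write
\[
G:=\frac{t^2}{d^2+t}\log\Bigl(1+\frac{d^2}{t}\Bigr),\qquad x:=\frac{t^2}{2b}\geq\frac{t^2}{2^{11}(d^2+t)}.
\]
The bounds $y/(1+y)\leq\log(1+y)\leq y$ give
\begin{equation}
d^2\Bigl(\frac{t}{d^2+t}\Bigr)^2\leq G\leq d^2.
\label{eqn:G}
\end{equation}
Let $d\to\infty$. In the range $(\sqrt2+\eps)d\leq t\leq d^{3/2}$ we have, uniformly, $b\sim d^2$, $x\geq(1+\eps/\sqrt2)^2-o(1)$ and $G\geq(1-o(1))\log d$. In the range $t>d^{3/2}$ we have $x\geq2^{-12}d$ and $G\geq d/4$. So $G\to\infty$ uniformly, and there is a $\delta=\delta(\eps)\leq1/2$ such that $(1-\delta)x\geq1$ for all large $d$. Then $m\geq(1-\delta)x/2\geq x/4$. By concavity, $\log\sigma\geq\frac18\log(1+d^2/t)$. Theorem~\ref{thm:explicit} now gives
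\[
\log\frac{N(d,t)}{R(d,t)}\geq2^{-16}G-\log\frac{4160}{\delta}\geq2^{-17}G
\]
for $d\geq d_0(\eps)$.
\end{proof}

We close the section with the estimate in the opposite direction.

\begin{lemma}
\label{lem:upper}
For $d\geq2$ and $t\geq1$ we have $D(d,t,t)\leq(d+1)\,3^{d^2}R(d,t)$.
\end{lemma}

\begin{proof}
Given $\mu\in\Gamma(t,t)$, form $\mu'$ by halving each entry and rounding towards zero. Each $\mu'$ comes from at most $3^d$ weights $\mu$. For $i<j$,
\[
\mu_i-\mu_j+j-i\leq3(\mu'_i-\mu'_j+j-i),
\]
so $d_\mu^2\leq3^{d^2-d}d_{\mu'}^2$. Both $|\mu'_+|$ and $|\mu'_-|$ are at most $\lfloor t/2\rfloor$, and $|\mu'|$ is an integer in $[-d/2,d/2]$. For each fixed value of $|\mu'|$, raising the first entry or lowering the last by a fixed amount maps the $\mu'$ injectively into $\Gamma(\lceil t/2\rceil,\lfloor t/2\rfloor)$. This does not decrease dimensions.
\end{proof}

\section{Designs of large strength}
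\label{sec:large}

In this section $d$ is fixed and $t\to\infty$. Let $\hh$ be the space of traceless Hermitian $d\times d$ matrices, with inner product $\tr(AH)$ and dimension $n=d^2-1$. Write $\|\cdot\|_2$ for its Euclidean norm, $\|\cdot\|_1$ for the trace norm, and $B$ for the unit ball of the trace norm. A function on $\hh$ is \defn{invariant} if it is unchanged by unitary conjugation. Our Fourier transform is $\widehat h(H)=\int h(A)e^{-i\tr(AH)}dA$.

Call $h$ \defn{admissible} if it is a real, even, invariant Schwartz function on $\hh$ such that $\widehat h\geq0$, $\int h>0$, and $h(A)\leq0$ whenever $\|A\|_1\geq2$. These are the sign conditions of Cohn and Elkies \cite{CE} for packings of translates of $B$. We transfer such functions to the group by the exponential map, in the manner of Dooley and Wildberger \cite{DW}.

\begin{theorem}
\label{thm:transfer}
If $h$ is admissible, then
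\[
\liminf_{t\to\infty}\frac{N(d,t)}{R(d,t)}\geq\frac{\int h}{h(0)\vol B}.
\]
\end{theorem}

\begin{proof}
Identify vectors with diagonal matrices, and let $\varrho=\frac12(d-1,d-3,\dots,1-d)$. For $H\in\hh$ with eigenvalues $x_i$, put
\[
J(H):=\prod_{i<j}\frac{\sin((x_i-x_j)/2)}{(x_i-x_j)/2}.
\]
On a small ball around $0$ the function $J$ is positive, the map $H\mapsto e^{iH}$ is a chart for $\PU(d)$, and Haar measure is a constant multiple of $J(H)^2dH$. For $|\mu|=0$, the Harish-Chandra--Kirillov character formula (see \cite{DW}) states that
\[
J(H)\chi_\mu(e^{iH})=d_\mu\int_{\U(d)}e^{i\tr(HU(\mu+\varrho)U^*)}\,dU.
\]

Choose a smooth radial function $\phi\geq0$ that is supported in this ball and equals $1$ near $0$. Define $h_t$ by $\widehat{h_t}(H)=\widehat h(H)\phi(H/t)$. Every Schwartz seminorm of $h_t-h$ is $O(t^{-K})$ for every $K$. Let $F_t$ be the function on $\PU(d)$ that equals $\widehat h(tH)\phi(H)/J(H)$ at $e^{iH}$ in the chart, and vanishes elsewhere. It is a smooth nonnegative class function. By the character formula, the coefficient of $\chi_\mu$ in $F_t$ is a positive constant, independent of $\mu$, times
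\[
d_\mu\int_\hh\widehat h(tH)\phi(H)e^{-i\tr(H(\mu+\varrho))}\,dH.
\]
So after multiplying $F_t$ by a positive constant, its coefficients are
\[
c_\mu=d_\mu\,h_t\bigl((\mu+\varrho)/t\bigr).
\]

In particular, $c_0\to h(0)$. A nonincreasing vector with sum zero has $\|x\|_1=2\max_k\sum_{i\leq k}x_i$. Hence $\|\mu+\varrho\|_1\geq\|\mu\|_1>2t$ when $|\mu_+|>t$, and then $h((\mu+\varrho)/t)\leq0$. As $d_\mu$ grows polynomially, the error term in Lemma~\ref{lem:LP} tends to $0$. Thus
\[
F_t(I)/N(d,t)\leq h(0)+o(1).
\]

By \eqref{eqn:weyl}, $d_\mu$ is a constant multiple of the Vandermonde product of $\mu+\varrho$. The square of this product has degree $d^2-d$, and the weights with $|\mu|=0$ lie in a lattice of rank $d-1$. Riemann sums and Weyl's integration formula on $\hh$ therefore give a constant $\theta_d>0$ such that
\[
F_t(I)=\sum_{|\mu|=0}d_\mu^2\,h_t\bigl((\mu+\varrho)/t\bigr)\sim\theta_d\,t^n\int h
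\]
and, for even $t$,
\[
R(d,t)=\sum_{|\mu|=0,\ \|\mu\|_1\leq t}d_\mu^2\sim\theta_d\,t^n\vol B.
\]
The last estimate extends to odd $t$, because $R(d,t)$ is nondecreasing in $t$. The theorem follows.
\end{proof}

Kolountzakis, Lev and Matolcsi \cite[Corollary 6.5]{KLM} showed that the Delsarte bound beats the volume bound for every convex body that does not tile. We need a version of this for $B$ with Schwartz functions. We give a direct proof, which borrows its geometric idea from the weak tiling argument of Lev and Matolcsi \cite{LM}.

\begin{lemma}
\label{lem:strict}
For every $d\geq2$ there is an admissible $h$ with $\int h>h(0)\vol B$.
\end{lemma}

\begin{proof}
Fix $A_0\in\hh$ with $\|A_0\|_1=1$. Let $\tau$ be the distribution of $\pm UA_0U^*$, with a uniform sign and Haar-distributed $U$. Conjugation is irreducible on $\hh$, so for nonzero $H\in\hh$ the real-analytic function $U\mapsto\tr(HUA_0U^*)$ is not constant. Hence every affine hyperplane is $\tau$-null. If $\|Z\|_1\geq2$, then $B$ and $Z+B$ have disjoint interiors and meet only within a hyperplane. So $\tau(Z+B)=0$.

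For $j\geq3$, dilate $\tau$ by $1+2/j$ and convolve with the uniform density on $j^{-1}B$. This gives bounded, even, invariant probability densities $u_j$, supported in $2B\setminus B$, that converge weakly to $\tau$. The function $1_B*u_j$ is supported in $3B$. If $Z_j\to Z$ with $\|Z_j\|_1\geq2$, then for every $\delta>0$,
\[
\limsup_j\,(1_B*u_j)(Z_j)\leq\tau(Z+(1+\delta)B),
\]
and the right side tends to $0$ with $\delta$. By compactness, $1_B*u_j\to0$ uniformly on the set $\|Z\|_1\geq2$.

Let $v(A)$ be the multiple of $\exp(-\|A\|_2^{1/2})$ with $\int v=1/2$. Since $1_B*v$ is bounded away from zero on $3B$, we can fix $u=u_j$ with
\[
1_B*u\leq\tfrac12\,(1_B*v)\qquad\text{for }\|Z\|_1\geq2.
\]
The inequality $\sqrt x+\sqrt y\geq\sqrt{x+y}+\frac12\sqrt y$, valid for $0\leq y\leq x$, shows that $v*v=O(v)$. Also $u*u=O(v)$ and $v=O(1_B*v)$. Put $g=1_B+\eps(u-v)$. For small $\eps>0$ and $\|Z\|_1\geq2$ we get
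\[
g*g\leq-\eps\,(1_B*v)+\eps^2(u*u+v*v)\leq0.
\]
Moreover,
\[
\int g=\vol B+\frac\eps2,\qquad\int g^2=\vol B-2\eps\int_Bv+O(\eps^2)\leq\vol B.
\]
So $h_0=g*g$ has $\int h_0>h_0(0)\vol B$, and $\widehat{h_0}=\widehat g^{\,2}\geq0$ because $g$ is real and even.

Finally, let $\psi$ be a smooth radial probability density supported in $\delta B$, and set $h(A)=(h_0*\psi*\psi)((1+\delta)A)$. Then $h$ is admissible, and the strict inequality persists for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and Corollary~\ref{cor:main}]
Part (a) with $\eps=1$ covers all $d\geq d_0(1)$ and $t\geq3d$. For each of the finitely many remaining $d$, Theorem~\ref{thm:transfer} and Lemma~\ref{lem:strict} show that $\log(N(d,t)/R(d,t))$ is bounded below by a positive constant for large $t$. Since $G\leq d^2$ by \eqref{eqn:G}, we obtain \eqref{eqn:main} in these dimensions by decreasing $c$ and increasing $C$.

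The factor in \eqref{eqn:main} exceeds $1$, which excludes tight designs. For $t\geq d^2$ we have $G\geq d^2/4$ by \eqref{eqn:G}. The upper bound in the corollary follows from \eqref{eqn:RS} and Lemma~\ref{lem:upper}.
\end{proof}

For explicit constants we turn to sphere packing. Let $\LP_n$ be the optimal Cohn--Elkies bound on the density of a sphere packing in $\re^n$. That is, for a Euclidean ball $B_0$ centred at the origin, $\LP_n$ is the infimum of $h(0)\vol B_0/\int h$ over real radial Schwartz functions with $\widehat h\geq0$, $\int h>0$, and $h\leq0$ outside $2B_0$. If $B_0\subseteq B$, then all these functions are admissible, and Theorem~\ref{thm:transfer} gives
\begin{equation}
\liminf_{t\to\infty}\frac{N(d,t)}{R(d,t)}\geq\frac{\vol B_0}{\LP_n\,\vol B}.
\label{eqn:ball}
\end{equation}
We use the following recent theorem of OpenAI \cite[Chapter 1]{OpenAI}; see also \cite[Section 6]{VGT}:
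\begin{equation}
\lim_{n\to\infty}\LP_n^{1/n}=\sqrt{e/(2\pi)}.
\label{eqn:CErate}
\end{equation}
It is needed only for the numerical constant in Theorem~\ref{thm:limit}.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The first claim follows from Theorem~\ref{thm:transfer} and Lemma~\ref{lem:strict}. For the second, note that $\|A\|_1\leq\sqrt d\,\|A\|_2$. So we may take $B_0$ of radius $d^{-1/2}$, and then
\[
(\vol B_0)^{1/n}\sim\sqrt{2\pi e}\;d^{-3/2}.
\]

The asymptotic volumes of Schatten balls are known \cite{KPT}, but the upper bound that we need has a short proof. Let $\widetilde B$ be the trace-norm unit ball in the space of all Hermitian matrices. It contains the convex hull of $B$ and $\pm I/d$, so $\vol B\leq d^{5/2}\vol\widetilde B$. For a weight $\varphi$ on $\re$, the integral of $\det\varphi(A)$ over all Hermitian $A$ is a constant, depending only on $d$, times the product of the squared norms of the first $d$ monic orthogonal polynomials for $\varphi$. For $\varphi(x)=e^{-x^2/2}$, these squared norms are $\sqrt{2\pi}\,j!$ and the integral is $(2\pi)^{d^2/2}$. For $\varphi(x)=\sech x$, we get Meixner--Pollaczek polynomials, with squared norms $\pi(\pi/2)^{2j}j!^2$ \cite[Section 9.7]{KLS}. Since $e^{-|x|}\leq\sech x$,
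\[
(d^2)!\,\vol\widetilde B=\int e^{-\|A\|_1}dA\leq(2\pi)^{d^2/2}\Bigl(\frac\pi2\Bigr)^{d^2-d/2}\prod_{j=0}^{d-1}j!.
\]
By Stirling's formula, $\sum_{j<d}\log j!=\frac12d^2\log d-\frac34d^2+O(d\log d)$. Hence
\[
(\vol B)^{1/n}\leq(1+o(1))\,\sqrt{2\pi}\;\frac\pi2\,e^{1/4}d^{-3/2}.
\]
Together with \eqref{eqn:CErate}, this shows that the $n$th root of the right side of \eqref{eqn:ball} is at least
\[
\frac2\pi\,e^{1/4}\sqrt{2\pi/e}-o(1)=\sqrt{8/\pi}\;e^{-1/4}-o(1).\qedhere
\]
\end{proof}

The bound \eqref{eqn:ball} is already useful for $d=3$, where $n=8$ and $\LP_8=\pi^4/384$ by Viazovska's theorem \cite{Viazovska}. The diagonal matrices in $B$ form a regular hexagon. In polar coordinates, with the angle $\theta$ measured from $(2,-1,-1)$, the squared Vandermonde product is proportional to $\sin^23\theta$ on each circle. So if $B_0$ is the largest ball in $B$, then
\[
\frac{\vol B}{\vol B_0}=\frac{12}{\pi}\int_0^{\pi/6}\frac{\sin^23\theta}{\cos^8\theta}\,d\theta=\frac{3296}{315\sqrt3\,\pi}=1.922\ldots.
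\]
Since $384/\pi^4=3.942\ldots$, every $t$-design in $\U(3)$ of sufficiently large strength has more than $2R(3,t)$ elements.

\end{document}
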